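\documentclass[pre,aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}

\begin{document}

\title{Exact superdiffusion of a tagged particle in two-dimensional active gels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact long-time motion of a tagged particle in a thin,
incompressible, nematically ordered active gel, described by the linear
fluctuating hydrodynamics of Sarkar and Basu [arXiv:1103.2250]. From velocity
correlations at a fixed point, those authors found a diffusion coefficient
growing as $\ln L$ with the system size and as $\delta^{-2}$ at a distance
$\delta$ from the instability threshold. Following the particle without
approximation, we prove that
$\langle X_j^2(t)\rangle\simeq2\Lambda_jt\,[\ln\min(L,\sqrt t)]^{1/2}$ for
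$j=x,y$, with explicit amplitudes $\Lambda_j$, and that the rescaled motion is
Brownian. This holds for every nonzero activity in the stable phase. Near a bend
instability $\Lambda_y\propto\delta^{-3/4}$ diverges, whereas
$\Lambda_x\propto\delta^{1/4}$ vanishes. A special case gives the exact
asymptotics for diffusion in the curl of the stochastic heat equation,
previously known only in the Laplace domain and up to diverging factors. The
proof eliminates modes shell by shell at weak coupling and reaches strong
coupling by analytic continuation.
\end{abstract}

\maketitle

\section{Introduction}

In an equilibrium film on a substrate, friction screens the flow and a tagged
particle has a finite diffusion coefficient. An ordered {\em active} film
behaves differently. Its active stress converts the soft fluctuations of the
orientation into flows that are correlated over all lengths and times. The
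motion of a tagged particle is therefore a direct probe of the nonequilibrium
drive.

Sarkar and Basu \cite{sb} reduced the hydrodynamics of a confined active gel to
effective two-dimensional ($2d$) equations and used them to calculate this
diffusion coefficient. For in-plane nematic order (their {\em System I}) they
found a logarithmic infrared divergence, and a divergence
$(\Delta\mu_c-\Delta\mu)^{-2}$ as the activity $\Delta\mu$ approaches its
threshold. Size-dependent diffusivities were also reported for related films
\cite{bjjp,sb2}. Maitra {\em et al.} \cite{maitra} showed that a second active
force can keep the ordered film stable at arbitrarily high activity, so that
strong coupling is physically relevant. Superdiffusion by other mechanisms has
been predicted for swimmers in a nematic \cite{tlw} and for aligned bulk
suspensions \cite{dadhichi}. The calculation of Ref.~\cite{sb} evaluates the
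velocity at a fixed point. This is the lowest order of an expansion in the
displacement of the particle, and its divergence calls for a treatment to all
orders.

Much is known about the analogous problem of a {\em frozen} flow with a
logarithmically correlated stream function. Renormalisation group arguments
predicted a mean square displacement of order $t\sqrt{\ln t}$ \cite{rg}.
Successively sharper bounds were proved in Refs.~\cite{tv,cht,cmow}. Armstrong,
Bou-Rabee and Kuusi \cite{abk} obtained the exact prefactor and a quenched
invariance principle for frozen flows with square symmetry. Exact logarithmic
asymptotics are also known for the $2d$ Burgers equation \cite{cmt}. The flow in
an active gel, however, evolves on the diffusive time scale, is anisotropic, and
is correlated with the thermal noise on the particle. The closest time-dependent
result is that of de Lima Feltes and Weber \cite{fw}, for the isotropic curl of
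the stochastic heat equation. They bound the Laplace transform of the mean square
displacement up to factors corresponding to $(\ln\ln t)^{\pm(1+\epsilon)}$.

In this paper we solve the time-dependent, anisotropic problem. We obtain (i)
the mean square displacement in real time with its exact tensor prefactor,
uniformly in the system size and at any coupling, (ii) the Gaussian limit law,
and (iii) the exponents of the prefactor near the instability. To our knowledge
(i) and (ii) are new even for the model of Ref.~\cite{fw}. As in Ref.~\cite{sb},
the gel itself obeys linearised equations; the motion of the particle in it is
treated exactly.

We borrow the two-scale ansatz of Chatzigeorgiou, Morfe, Otto and Wang
\cite{cmow}, but apply it to exact correctors, whose errors are controlled by the
relaxation of the gel. We also borrow the observation of Avellaneda, Majda and
Vergassola \cite{am} that an effective diffusivity is analytic in the flow
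amplitude. We use it to carry the asymptotics from weak to strong coupling.

The paper is organised as follows. Section~\ref{model} recalls the $2d$
equations. In Sec.~\ref{gen} we set up the dynamics seen from the particle and
state the result. It is proved for weak coupling in Sec.~\ref{shell} and in
general in Sec.~\ref{time}. Section~\ref{act} discusses the dependence on
activity, and Sec.~\ref{conclu} concludes. As to notation, $T$ stands for
$k_BT$, $\int_\bq=\int d^2q/(2\pi)^2$, angular integrals run over $[0,2\pi)$,
$A\lesssim B$ means $A\le CB$ with a constant $C$, and $A\asymp B$ means
$A\lesssim B\lesssim A$.

\section{Effective $2d$ description of the gel}
\label{model}

Let the gel be ordered along $x$, let $p\equiv p_y$ be the transverse
fluctuation of the director, and let $h=\kappa\nabla^2p$. The equations of the
incompressible nematic System I are \cite{sb}
\begin{align}
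v_x&=-D\partial_x\Pi+\nu_0\partial_yh+\xi_0\Delta\mu\,\partial_yp+f_x,\nonumber\\
v_y&=-D\partial_y\Pi+\nu_2\partial_xh+\xi_2\Delta\mu\,\partial_xp+f_y,\label{sys}\\
\partial_tp&=h/\gamma-(\nu_0\partial_yv_x+\nu_2\partial_xv_y)/D+g.\nonumber
\end{align}
Here $D$ is the inverse friction, the pressure $\Pi$ enforces
$\nabla\cdot{\bf v}=0$, and $f_i$ and $g$ are independent white noises of
strengths $2DT$ and $2T/\gamma$. Independent values of $\xi_0$ and $\xi_2$
include the force of Ref.~\cite{maitra}.

Write $\bq=q(\cos\theta,\sin\theta)$, $\bq^\perp=(-q_y,q_x)$ and
\beq
\nu=\nu_2\cos^2\theta-\nu_0\sin^2\theta,\quad
\xi=\xi_2\cos^2\theta-\xi_0\sin^2\theta,\quad
\kappa_e(\theta)=\kappa-\frac{\gamma\Delta\mu}{D}\nu\xi .
\eeq
With $P$ the transverse projector, elimination of the pressure gives
\beq
{\bf v}_\bq=i\bq^\perp(\Delta\mu\,\xi-\kappa\nu q^2)p_\bq+P{\bf f}_\bq,\qquad
\partial_tp_\bq=-\Gamma p_\bq+g_\bq-\frac{i\nu}{D}\bq^\perp\!\cdot{\bf f}_\bq .
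\label{four}
\eeq
The relaxation rate, mobility and stationary structure factor of $p$ are
\beq
\Gamma=\frac{\kappa_eq^2}{\gamma}+\frac{\kappa\nu^2q^4}{D},\qquad
M=\frac1\gamma+\frac{\nu^2q^2}{D},\qquad S=\frac{TM}{\Gamma}.
\eeq
The stable phase is defined by $\kappa_e(\theta)>0$ for all $\theta$.

We choose units in which all fields have $q\le1$. The system size enters as an
infrared cutoff $q>1/L$ on $p$, and the infinite film is the limit
$L\to\infty$ at fixed time. The gel is in its steady state, and the particle
obeys
\beq
\dot{\bf X}={\bf v}({\bf X},t),\qquad{\bf X}(0)=0 .
\eeq
By incompressibility the It\^o and Stratonovich interpretations agree. The noise
$P{\bf f}$ alone gives the diffusivity $D_T=DT/8\pi$.

\section{Stochastic dynamics and time reversal}
\label{gen}

The field seen from the particle, $p({\bf X}(t)+\cdot\,,t)$, is a Markov process.
Since the flow is incompressible, the Gaussian steady state is stationary for it
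\cite{klo}. We use the standard Fock representation of functionals of this
Gaussian field, with $(F,G)=\langle\bar FG\rangle$ and $\|F\|^2=(F,F)$. The
linear functional $\int_\bq u(\bq)p_\bq/\sqrt S$ is identified with its kernel
$u$, and $a^\dagger(u)$, $a(u)$ are the creation and annihilation operators. On
a kernel with wavevectors $\bq_1,\dots,\bq_N$, the generator of translations
$\nabla$ acts as $i\sum_m\bq_m$, and the relaxation operator $H$ as
$\sum_m\Gamma(\bq_m)$. We have
\beq
\|a(u)F\|^2\le\|\Gamma^{-1/2}u\|^2(F,HF),\qquad
\|a^\dagger(u)F\|^2=\|a(u)F\|^2+\|u\|^2\|F\|^2 .
\label{fock}
\eeq

As shown in Appendix~\ref{appA}, the generator of the process is the case
$\epsilon=1$ of
\beq
\cL=-H+D_T\nabla^2+V\cdot\nabla,\qquad V=a^\dagger(u_+)+a(u_-),\qquad
u_\pm=\epsilon\bm\alpha\pm\bm\beta ,
\label{L}
\eeq
where $\bm\alpha=i\bq^\perp\alpha$, $\bm\beta=i\bq^\perp\beta$ and
\beq
\alpha=\frac{\Delta\mu\,\xi\sqrt S}{\gamma M},\qquad
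\beta=-\frac{T\nu}{\sqrt S}.
\label{ab}
\eeq
The kernels are transverse, so $V\cdot\nabla=\nabla\cdot V$. The term in
$\bm\alpha$ is anti-Hermitian and the rest of $\cL$ is Hermitian. Thus the
auxiliary parameter $\epsilon$ multiplies exactly the part that breaks time
reversal, and $\cL^\dagger$ is obtained by $\epsilon\to-\epsilon$.

Only the following properties will be used.
\begin{enumerate}
\item[(P1)] $\Gamma,\alpha,\beta$ are real and even in $q_x$ and in $q_y$, with
$\Gamma\asymp q^2$ and $\beta=O(q)$.
\item[(P2)] $q^2\alpha^2=4\pi^2\sigma(\theta)+O(q^2)$, where $\sigma$ is bounded
and $\bar\sigma\equiv\int d\theta\,\sigma>0$.
\item[(P3)] There is $\rho<1$ such that
$2|\sum_j(a(\beta_j)F,G_j)|\le\rho\,[(F,HF)+D_T\|G\|^2]$ for all $F$ and
$G=(G_x,G_y)$.
\end{enumerate}
For a stable gel with a nonzero active force, (P1) and (P2) follow from
Eq.~(\ref{ab}), with
\beq
\sigma(\theta)=\frac{T\,\Delta\mu^2\,\xi(\theta)^2}{4\pi^2\kappa_e(\theta)} ,
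\label{sigma}
\eeq
and (P3) is checked in Appendix~\ref{appA}. The function
\beq
\Phi(r)=\int d\theta\,\sigma(\theta)\,
\frac{\cos^2\theta-r\sin^2\theta}{\cos^2\theta+r\sin^2\theta}
\eeq
decreases strictly from $\bar\sigma$ to $-\bar\sigma$ on $r>0$. Let $r_*$ be its
zero, and define $\Lambda={\rm diag}(\Lambda_x,\Lambda_y)$ by
\beq
\Lambda_x=\sqrt{\bar\sigma/r_*},\qquad\Lambda_y=\sqrt{\bar\sigma r_*}.
\label{Lam}
\eeq

{\bf Theorem.} {\em Assume (P1)--(P3). Let $t$ and $L$ tend to infinity in any
manner, and put $\ell=\min(L,\sqrt t)$. Then}
\beq
\langle X_j^2(t)\rangle=2\Lambda_j\,t\sqrt{\ln\ell}\;[1+o(1)],\qquad j=x,y.
\label{main}
\eeq
{\em Moreover, the finite-dimensional distributions of
$\tau\mapsto{\bf X}(\tau t)/[t^{1/2}(\ln\ell)^{1/4}]$ converge to those of a
Brownian motion with diffusion tensor $\Lambda$.}

Averages are taken over the noises and the initial state. For the proof, let $Q$
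project on functionals of zero mean. On these we use the norm
\beq
\|F\|_+^2=(F,HF)+D_T\|\nabla F\|^2
\eeq
and its dual norm $\|\cdot\|_-$, for which $\|\nabla F\|_-\lesssim\|F\|$. By (P3),
\beq
{\rm Re}\,(F,-\cL F)=\|F\|_+^2-2\,{\rm Re}\sum_j(a(\beta_j)F,\partial_jF)
\asymp\|F\|_+^2 .
\label{coer}
\eeq
For finite $L$, Eq.~(\ref{fock}) shows that the form $(G,\cL F)$ is bounded in
$\|\cdot\|_+$. By the Lax--Milgram theorem, $\cL$ is then invertible on
functionals of zero mean, and
\beq
\|F\|_+\lesssim\|\cL F\|_-
\label{inv}
\eeq
uniformly in $L$ and in real $\epsilon$.

\section{Elimination of modes at weak coupling}
\label{shell}

In this section $0<\epsilon\le1$, and constants do not depend on $\epsilon$ or
$n$. {\em Level $n$} denotes the system with $L=\ell_n\equiv e^n$. We set
\beq
\lambda_n=(1+\epsilon^2n)^{1/2},\qquad\eta_n=\epsilon+e^{-2n},
\eeq
and drop the index $n$ where no confusion can arise.

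\subsection{Correctors and the effective diffusivity}

By (P1) and (P2), $\|\Gamma^{-1/2}u_\pm\|\lesssim\lambda$ at level $n$, and
$H\gtrsim\ell^{-2}$ on functionals $F$ of zero mean. For such $F$,
\beq
\|F\|\lesssim\ell\|F\|_+,\quad\|F\|_-\lesssim\ell\|F\|,\quad
\|u_\pm\|_-\lesssim\lambda,\quad\|QVF\|_-\lesssim\lambda\ell\|F\|_+ .
\label{gap}
\eeq
The last bound combines the first two with
$\|a(u_\pm)F\|\lesssim\lambda\|F\|_+$ and its dual,
$\|a^\dagger(u_\pm)F\|_-\lesssim\lambda\|F\|$.

Define the corrector $\phi=(\phi^x,\phi^y)$, of zero mean, the diffusivity $\sD$
and the fluctuating flux $\Theta$ by
\beq
-\cL\phi^j=u_+^j,\qquad\sD^{ij}=D_T\delta_{ij}+(u_-^i,\phi^j),\qquad
\Theta^{ij}=QV^i\phi^j .
\label{cell}
\eeq
Note that $(u_-^i,\phi^j)=\langle V^i\phi^j\rangle$. By reflection symmetry $\sD$
is diagonal, with entries $\sD^x,\sD^y$. A star will denote the replacement
$\epsilon\to-\epsilon$. Then $\cL^\dagger\phi^*=u_-$, which implies $\sD^*=\sD$.

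Take the scalar product of the corrector equation with $\phi^j$, and put
$G_i=\delta_{ij}+\partial_i\phi^j$. Using (P3), we find
\beq
\sD^j=(\phi^j,H\phi^j)+D_T\|G\|^2-2\sum_i(a(\beta_i)\phi^j,G_i)
\asymp1+\|\phi^j\|_+^2 .
\label{energy}
\eeq
With Eqs.~(\ref{inv}) and (\ref{gap}) this gives
\beq
1\lesssim\sD^j_n\lesssim\lambda_n^2 .
\label{apriori}
\eeq
The logarithm of Ref.~\cite{sb} is thus an upper bound.

\subsection{Adding one shell}

We assume for now that, for some $K$,
\beq
\lambda_n/K\le\sD_n^j\le K\lambda_n\qquad(j=x,y),
\label{hyp}
\eeq
and allow the constants of this subsection to depend on $K$. Let $y_n$ be the
larger of
\beq
(\lambda_n\|\phi_n\|+\|\Theta_n\|_-)/\ell_n
\eeq
and its starred counterpart. Primes refer to the shell $e^{-n-1}<q\le e^{-n}$,
whose modes are independent of those at level $n$. We have
$\|u'_\pm\|\lesssim\eta/\ell$.

Let $F$ belong to level $n$ and let $G$ be linear in the shell. With
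$\cL_0=-H+D_T\nabla^2$, the Leibniz rule gives
\beq
\cL_{n+1}(FG)=(\cL_nF)G+F\cL_0G+(VF+2D_T\nabla F)\cdot\nabla G+V'\cdot\nabla(FG).
\label{leib}
\eeq
If $F$ has zero mean, then also
\beq
\|FG\|_\pm\lesssim\|F\|_\pm\|G\| .
\label{prod}
\eeq
Indeed, appending a wavevector smaller than all the $\bq_m$ changes the weight
$\sum\Gamma(\bq_m)+D_T|\sum\bq_m|^2$ by a factor bounded above and below.

Let $\chi$ be the linear functional of the shell with kernel
$u'_+/(\Gamma+\bq\cdot\sD_n\bq)$. By Eq.~(\ref{hyp}),
$\|\chi\|\lesssim\eta\ell/\lambda$. Each $\nabla$ acting on $\chi$ costs
$\ell^{-1}$, and $\cL_0$ costs $\ell^{-2}$. We approximate $\phi_{n+1}$ by
\beq
\tilde\phi=\phi+\zeta,\qquad\zeta=\chi+\phi^j\partial_j\chi ,
\eeq
with repeated indices summed. Since $\|\phi\|\le y\ell/\lambda$,
\beq
\|\zeta\|\lesssim\eta(1+y)\ell/\lambda,\qquad
\|\tilde\phi\|\lesssim(y+\eta)\ell/\lambda,\qquad
\|V'\tilde\phi\|\lesssim\eta(y+\eta)/\lambda .
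\label{zeta}
\eeq
The last bound holds because $\tilde\phi$ is at most linear in the shell.

We evaluate the residual $R=\cL_{n+1}\tilde\phi+u_++u'_+$ with
Eq.~(\ref{leib}). The term $u_+\cdot\nabla\chi$ cancels
$(\cL_n\phi^j)\partial_j\chi$. The sum
$u'_++\cL_0\chi+\langle V^i\phi^j\rangle\partial_i\partial_j\chi$ vanishes by the
choice of $\chi$. This leaves
\beq
R=\phi^j\partial_j\cL_0\chi
+(\Theta^{ij}+2D_T\partial_i\phi^j)\partial_i\partial_j\chi
+\nabla\cdot(V'\tilde\phi).
\label{R}
\eeq
By Eqs.~(\ref{gap}), (\ref{prod}) and (\ref{zeta}), the norms $\|\cdot\|_-$ of
the three terms are at most of order $\eta y/\lambda^2$, $\eta y/\lambda$ and
$\eta(y+\eta)/\lambda$. The error $\psi=\phi_{n+1}-\tilde\phi$ solves
$-\cL_{n+1}\psi=R$, so that
\beq
\|\psi\|_+\lesssim\|R\|_-\lesssim\eta(y+\eta)/\lambda .
\label{psi}
\eeq

We first use this to propagate $y$. We have $\phi_{n+1}-\phi_n=\zeta+\psi$ and
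\beq
\Theta_{n+1}-\Theta_n=u_+\chi+(QV\phi^j)\partial_j\chi
+\langle V\phi^j\rangle\partial_j\chi+QV'\tilde\phi+Q(V+V')\psi .
\eeq
The norms $\|\cdot\|_-$ of these five terms are at most of order $\eta\ell$,
$\eta y\ell/\lambda$, $\eta\ell$, $\eta(y+\eta)\ell/\lambda$ and
$\eta(y+\eta)\ell$. Also $\lambda\|\zeta+\psi\|\lesssim\eta(1+y)\ell$. Since
$\ell_{n+1}=e\ell_n$, $\lambda_{n+1}\le\sqrt2\lambda_n$ and $\sqrt2/e<0.6$,
\beq
y_{n+1}\le0.6\,y_n+C_K\eta_n(1+y_n).
\label{yrec}
\eeq

Next we calculate the change of the diffusivity. From Eq.~(\ref{cell}) and
$\cL_{n+1}^\dagger\phi^*_{n+1}=u_-+u'_-$,
\beq
\sD_{n+1}-\sD_n=(u'_-,\chi)+(u_-+u'_-,\psi)=(u'_-,\chi)-(\phi^*_{n+1},R).
\eeq
The average of $R$ over the shell vanishes. The first two terms of
Eq.~(\ref{R}) are linear in the shell, and the third averages to
$\partial_i[({u'_-}^i,\chi)+\phi^j({u'_-}^i,\partial_j\chi)]$. Here the first
scalar product is a constant, and the second has an integrand odd in $\bq$.
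Hence $(\phi_n^*,R)=0$, and we may replace $\phi^*_{n+1}$ by $\zeta^*+\psi^*$.

Equations~(\ref{energy}) and (\ref{hyp}) give
$\|\phi_n^*\|_+\lesssim\lambda^{1/2}$. By Eqs.~(\ref{prod}) and (\ref{psi}),
$\|\zeta^*+\psi^*\|_+\lesssim\eta(1+y)\lambda^{-1/2}$. Evaluating $(u'_-,\chi)$
with (P1) and (P2), we obtain
\beq
\sD^j_{n+1}-\sD^j_n=\epsilon^2\tilde I^j_n
+O\!\left(e^{-2n}+\eta^2(y+\eta)(1+y)\lambda^{-3/2}\right),
\label{Drec}
\eeq
where
\beq
(\tilde I_n^x,\tilde I_n^y)=\int d\theta\int_{e^{-n-1}}^{e^{-n}}\frac{dq}{q}\,
\frac{\sigma(\theta)\,(\sin^2\theta,\cos^2\theta)}
{\Gamma/q^2+\sD_n^x\cos^2\theta+\sD_n^y\sin^2\theta}.
\eeq

\subsection{Solution of the recursion}

Let $I^j_n$ be $\tilde I_n^j$ with the term $\Gamma/q^2$ omitted. By
Eq.~(\ref{apriori}), $cI^j\le\tilde I^j\le I^j$, with $c>0$ independent of $K$.
Directly from the definition,
\beq
\sD^yI^x+\sD^xI^y=\bar\sigma,\qquad
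I^x+I^y\le\frac{2\pi\sup\sigma}{\sqrt{\sD^x\sD^y}} .
\label{ident}
\eeq

We now prove Eq.~(\ref{hyp}) for all $n$ when $\epsilon$ is small. For
$n\le n_1\equiv\lceil\epsilon^{-2}\rceil$ it follows from Eq.~(\ref{apriori}),
with some constant $K_0$. Suppose that it holds with a constant $K\ge K_0$ up to
a level $N\ge n_1$, and let $\epsilon$ be small depending on $K$. Since $y_0=0$
and $\prod_n(1+Ce^{-2n})<\infty$, Eq.~(\ref{yrec}) gives
\beq
y_n\le C_K(\epsilon+0.7^{\,n}),\qquad n\le N.
\label{ybound}
\eeq
For $n_1\le n\le N$ the error in Eq.~(\ref{Drec}) is therefore at most
$C_K\epsilon^3\lambda_n^{-3/2}$. On the other hand
$I_n^j\gtrsim1/(K\lambda_n)$. Reducing $\epsilon$ if necessary, we get
\beq
\tfrac12c\,\epsilon^2I_n^j\le\sD^j_{n+1}-\sD^j_n\le2\epsilon^2I_n^j .
\eeq

By the first of Eqs.~(\ref{ident}), the product $\sD^x\sD^y$ gains at least
$c\epsilon^2\bar\sigma/2$ per step. Hence $\sD_n^x\sD_n^y\gtrsim\lambda_n^2$ for
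$n\le N+1$. By the second, the sum $\sD^x+\sD^y$ gains
$O(\epsilon^2/\lambda_n)$ per step. Hence $\sD_n^x+\sD_n^y\lesssim\lambda_n$ for
$n\le N+1$. The constants in these two bounds do not depend on $K$. They give
Eq.~(\ref{hyp}) at level $N+1$ with a constant $K_1$ independent of $K$. The
choice $K=\max(K_0,K_1)$ closes the induction for all $\epsilon$ up to some
$\epsilon_0>0$.

Fix such an $\epsilon$ and let $n\to\infty$. Then
$\sD^j_{n+1}-\sD^j_n=\epsilon^2I_n^j[1+o(1)]$. Equation~(\ref{ident}) gives
$\sD_n^x\sD_n^y/n\to\epsilon^2\bar\sigma$. For the ratio $r_n=\sD_n^y/\sD_n^x$,
the identity $\sD^xI^y-\sD^yI^x=\Phi(r_n)$ gives
\beq
\ln r_{n+1}-\ln r_n=\frac{\Phi(r_n)/\bar\sigma+o(1)}{n}.
\eeq
The steps tend to zero. Outside any neighbourhood of $r_*$ they eventually point
towards $r_*$ and have size at least a constant times $1/n$. Hence $r_n\to r_*$,
and
\beq
\sD_n/\sqrt n\to\epsilon\Lambda,\qquad\sup_ny_n<\infty
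\qquad(0<\epsilon\le\epsilon_0).
\label{weak}
\eeq

\section{Dynamics of the tagged particle}
\label{time}

\subsection{Finite frequency and wavevector}

Let $\cL_\bk$ be $\cL$ with $\nabla$ replaced by $\nabla+i\bk$. It generates a
contraction semigroup, and $e^{t\cL_\bk}1$ is the average of
$e^{i\bk\cdot{\bf X}(t)}$ given the initial state of the gel (at $\epsilon=1$).
Take any finite $L$, a Laplace variable $0<z<1$ and $k^2\le z$. Put
\beq
n=\lfloor\ln\min(L,z^{-1/2})\rfloor .
\eeq
In this section we add $z\|F\|^2$ to $\|F\|_+^2$. Since $k^2\le z$,
Eqs.~(\ref{coer}) and (\ref{inv}) hold with $Q(z-\cL_\bk)$ in place of $-\cL$.
The first two bounds of Eq.~(\ref{gap}) hold with $\ell_n=e^n$.

Let $U^j$ be the solution of zero mean of $Q(z-\cL_\bk)U^j=u_+^j$, and let
$\sD^{ij}(\bk,z)=D_T\delta_{ij}+(u_-^i,U^j)$. Substitution shows that
\beq
(z-\cL_\bk)(1+i\bk\cdot U)=z+\bk\cdot\sD(\bk,z)\bk .
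\label{W}
\eeq
We claim that, along any sequence $(L,z,\bk)$ with $n\to\infty$,
\beq
\sD(\bk,z)/\sqrt n\to\epsilon\Lambda,\qquad\|U\|/(\ell_nn^{1/4})\to0 .
\label{claim}
\eeq

First fix $\epsilon\le\epsilon_0$. We compare $U$ with $\phi=\phi_n$. Let $u''_+$
be the part of $u_+$ with $q\le1/\ell_n$, so that $\|u_+''\|\lesssim1/\ell_n$.
Then
\beq
Q(z-\cL_\bk)(U-\phi)=u''_+-(z+D_Tk^2)\phi+2iD_T\bk\cdot\nabla\phi
+i\bk\cdot\Theta+(\nabla+i\bk)\cdot(u''_+\phi).
\label{res2}
\eeq
We have $k^2\le z\le\ell_n^{-2}$, and $\|\phi\|+\|\Theta\|_-\lesssim\ell_n$ by
Eq.~(\ref{weak}). Every term on the right thus has norm $\|\cdot\|_-$ of order
one at most. It follows that $\|U-\phi\|_+\lesssim1$, and so
\beq
\|U\|\lesssim\ell_n,\qquad\|U\|_+\lesssim n^{1/4}.
\label{Ubound}
\eeq
The same holds for $U^*$. The difference $\sD(\bk,z)-\sD_n=(u_-,U-\phi)$ is the
scalar product of $-U^*$ with the right side of Eq.~(\ref{res2}), and is
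therefore $O(n^{1/4})$. This proves Eq.~(\ref{claim}) for
$\epsilon\le\epsilon_0$.

\subsection{Continuation to arbitrary coupling}

Write $Q(z-\cL_\bk)Q=B-\epsilon A$. Here $B$ is Hermitian with
$(F,BF)\asymp\|F\|_+^2$, $A$ is anti-Hermitian, and neither depends on
$\epsilon$. The operator $Z=B^{-1/2}AB^{-1/2}$ is bounded for finite $L$ and
anti-Hermitian. Hence $J_\epsilon=(1-\epsilon Z)^{-1}$ is a normal operator,
analytic in the half-plane ${\rm Re}\,\epsilon>0$. With
$\tilde\alpha=B^{-1/2}\bm\alpha$ and $\tilde\beta=B^{-1/2}\bm\beta$,
\beq
B^{1/2}U=J_\epsilon(\epsilon\tilde\alpha+\tilde\beta),\qquad
\sD(\bk,z)=D_T+\epsilon(\tilde\alpha,B^{1/2}U)-(\tilde\beta,B^{1/2}U).
\label{anal}
\eeq
Both are analytic in this half-plane, and $\|\tilde\beta\|\lesssim1$ by (P1).

Let $\epsilon$ range over a compact subset of the half-plane. Then
$|1-i\epsilon x|\asymp(1+x^2)^{1/2}$ for all real $x$. By the spectral theorem,
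$J_\epsilon$ and $J_\epsilon J_{\epsilon_0}^{-1}$ are bounded independently of
$Z$. Equation~(\ref{Ubound}) at $\epsilon_0$ gives
$\|J_{\epsilon_0}\tilde\alpha\|\lesssim n^{1/4}$. Consequently
\beq
\|J_\epsilon\tilde\alpha\|=\|J_\epsilon^\dagger\tilde\alpha\|\lesssim n^{1/4},
\qquad\|U\|_+\lesssim n^{1/4},
\eeq
and the terms of $\sD$ that contain $\tilde\beta$ are $O(n^{1/4})$. The remaining
term $\epsilon^2(\tilde\alpha,J_\epsilon\tilde\alpha)$ is $O(\sqrt n)$ at
$\epsilon_0$, by Eq.~(\ref{claim}). It is then $O(\sqrt n)$ on the whole compact
set, because
\beq
\epsilon J_\epsilon-\epsilon_0J_{\epsilon_0}
=(\epsilon-\epsilon_0)J_\epsilon J_{\epsilon_0}.
\eeq

Vitali's theorem states that a locally uniformly bounded sequence of analytic
functions on a connected domain, which converges on an interval of that domain,
converges throughout it to an analytic function. It applies to
$\sD(\bk,z)/\sqrt n$. The limit equals $\epsilon\Lambda$ on $(0,\epsilon_0]$, and
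hence on the entire half-plane.

For the second claim, let $F$ be the unit vector along $U^j$ at $\epsilon=1$.
The analytic functions $(F,U^j)/(\ell_nn^{1/4})$ are locally bounded, since
$\|U\|\lesssim\ell_n\|U\|_+$. By Eq.~(\ref{Ubound}) they tend to zero on
$(0,\epsilon_0]$, and hence everywhere. Thus Eq.~(\ref{claim}) holds at the
physical value $\epsilon=1$, which we take from now on.

\subsection{Limit law and mean square displacement}

Choose $z=1/t$ and $\bk={\bf m}/(t^{1/2}n^{1/4})$ with ${\bf m}$ fixed. Then
$n=\ln\ell+O(1)$. By Eq.~(\ref{claim}), $W=1+i\bk\cdot U$ tends to $1$ in norm,
and Eq.~(\ref{W}) gives
\beq
\|t\cL_\bk W+({\bf m}\cdot\Lambda{\bf m})W\|\to0 .
\eeq
Since the semigroup is a contraction, Duhamel's formula yields
$\|e^{\tau t\cL_\bk}1-e^{-\tau{\bf m}\cdot\Lambda{\bf m}}\|\to0$ for every
$\tau\ge0$. By the Markov property, the joint characteristic function of
successive increments is the average of a product of such contractions acting on
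$1$. It therefore tends to the product of the Gaussian factors. This proves the
limit law.

The second moment needs a separate argument. Equation~(\ref{W}) implies
\beq
\int_0^\infty dt\,e^{-zt}\langle e^{i\bk\cdot{\bf X}(t)}\rangle
=\frac1{z+\bk\cdot\sD(\bk,z)\bk}.
\eeq
Expanding to second order in $\bk$ at fixed $z$ and $L$, we get
\beq
\int_0^\infty dt\,e^{-zt}\langle X_j^2(t)\rangle=2\sD^{jj}(0,z)/z^2 .
\label{lap}
\eeq
Let $w(\tau)=\langle X_j^2(\tau t)\rangle/(t\sqrt{\ln\ell})$. Taking $z=s/t$, we
see that the Laplace transform of $w$ tends to $2\Lambda_j/s^2$ for every $s>0$.
By the continuity theorem for Laplace transforms,
$\int_0^\tau w\to\Lambda_j\tau^2$ for every $\tau$.

The increments of ${\bf X}$ are stationary, so
$|\sqrt{w(1+\tau)}-\sqrt{w(1)}|\le\sqrt{w(\tau)}$. For $\tau_0>0$, Minkowski's
inequality then gives
\beq
\left|\sqrt{w(1)}-\Big(\frac1{\tau_0}\int_1^{1+\tau_0}\!w\Big)^{1/2}\right|
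\le\Big(\frac1{\tau_0}\int_0^{\tau_0}\!w\Big)^{1/2}.
\eeq
The two averages tend to $(2+\tau_0)\Lambda_j$ and $\tau_0\Lambda_j$. Letting
$\tau_0\to0$ we obtain $w(1)\to2\Lambda_j$, which is Eq.~(\ref{main}). This
completes the proof of the Theorem.

The stochastic heat equation model of Ref.~\cite{fw} has $D_T=1$, $\Gamma=q^2$,
$\beta=0$ and $\sigma=1/4\pi^2$. As $L\to\infty$ at fixed $t$ the trajectories
converge in probability and have bounded fourth moments, so the Theorem applies
to it. We find
\beq
\langle|{\bf X}(t)|^2\rangle=\frac2{\sqrt\pi}\,t\sqrt{\ln t}\;[1+o(1)].
\eeq
The prefactor coincides with that of the frozen flow \cite{abk}.

\section{Dependence on the activity}
\label{act}

Define $D_{jj}=\langle X_j^2\rangle/2t$. Equations~(\ref{Lam}) and (\ref{main})
give the sum rule
\beq
D_{xx}D_{yy}\simeq\bar\sigma\ln\ell .
\eeq
To leading order, the right side is the variance of the stream function of the
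active flow on scales up to $\ell$. For small activity, Eq.~(\ref{sigma}) gives
\beq
\Lambda_x\Lambda_y\simeq
\frac{T\Delta\mu^2}{16\pi\kappa}\,(3\xi_0^2+3\xi_2^2-2\xi_0\xi_2).
\eeq
Both amplitudes are then proportional to $|\Delta\mu|\sqrt T$, a nonanalytic
dependence that no finite order of perturbation theory can give. For
$\nu_0=\nu_2$ and $\xi_0=\xi_2$ we have $r_*=1$ by symmetry, and throughout the
stable phase
\beq
\Lambda_x=\Lambda_y=|\xi_0\Delta\mu|
\left[\frac{T}{2\pi\kappa}\,\frac{(1-x)^{-1/2}-1}{x}\right]^{1/2},\qquad
x=\frac{\gamma\nu_0\xi_0\Delta\mu}{D\kappa}<1 .
\eeq

We now return to general parameters and put $\Delta\mu=(1-\delta)\Delta\mu_c$. The
limit $\delta\to0$ is taken after $\ell\to\infty$. We have
$\kappa_e=\kappa\delta+(1-\delta)\kappa_c$, where $\kappa_c\ge0$ is a polynomial
of degree at most two in $\cos^2\theta$. At its zeros $\nu\xi\ne0$. There are
three generic cases.

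(i) {\em Bend instability.} Here $\kappa_c$ vanishes only at $\theta=0,\pi$, and
$\kappa_c\simeq\kappa b\theta^2$ with $b=2+\nu_0/\nu_2+\xi_0/\xi_2>0$. The weight
$\sigma$ concentrates in two Lorentzian peaks, so that
$\bar\sigma\simeq T\xi_2^2\Delta\mu_c^2/(2\pi\kappa\sqrt{b\delta})$. The
substitution $\theta=s\sqrt{\delta/b}$ gives, for fixed $\varrho>0$,
\beq
\frac{\Phi(\varrho b/\delta)}{\bar\sigma}\to
\int_{-\infty}^\infty\frac{ds}{\pi(1+s^2)}\,\frac{1-\varrho s^2}{1+\varrho s^2}
=\frac{1-\sqrt\varrho}{1+\sqrt\varrho}.
\eeq
Since $\Phi$ is monotonic, $r_*\simeq b/\delta$. Therefore
\beq
\Lambda_y\simeq|\xi_2\Delta\mu_c|\sqrt{\frac{T}{2\pi\kappa}}\;
\frac{b^{1/4}}{\delta^{3/4}},\qquad
\Lambda_x\simeq|\xi_2\Delta\mu_c|\sqrt{\frac{T}{2\pi\kappa}}\;
\frac{\delta^{1/4}}{b^{3/4}} .
\eeq
The amplitude along the ordering direction {\em vanishes}. Physically, the strong
flows along $y$ carry the particle rapidly across the eddies that would have
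moved it along $x$.

(ii) {\em Splay instability.} The zeros are at $\theta=\pm\pi/2$. The same result
holds with $x\leftrightarrow y$ and with the subscripts $0$ and $2$ exchanged.

(iii) {\em Oblique instability.} The polynomial has a double zero at
$\cos^2\theta_*\in(0,1)$. Again $\bar\sigma\propto\delta^{-1/2}$, but
$\sigma/\bar\sigma$ now concentrates on $\cos^2\theta=\cos^2\theta_*$. Hence
$r_*\to\cot^2\theta_*$, and both amplitudes diverge as $\delta^{-1/4}$.

Exactly at a bend threshold (P1) fails and the growth law changes. In
Appendix~\ref{appB} we show that, for small $z$ and $L>2z^{-1/2}$,
\beq
\frac{z^{-5/2}}{\ln(1/z)}\lesssim
\int_0^\infty dt\,e^{-zt}\langle X_y^2(t)\rangle\lesssim z^{-5/2}.
\label{thr}
\eeq
In this averaged sense, and up to a logarithm,
$\langle X_y^2\rangle\sim t^{3/2}$, as in a layered random flow \cite{mdm}.

\section{Summary and outlook}
\label{conclu}

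We have obtained the exact asymptotic motion of a tagged particle in the
linearised theory of an incompressible active nematic film. The diffusivity grows
as the square root of $\ln\min(L,\sqrt t)$, with the amplitudes (\ref{Lam}), and
the rescaled motion is Brownian. These results hold at any nonzero activity in
the stable phase. They replace the logarithm of Ref.~\cite{sb}, and they replace
its threshold exponent $-2$ by the pair $(-3/4,1/4)$ for bend and splay
instabilities and by $-1/4$ for oblique ones. A factor $\sqrt{\ln t}$ is hard to
measure, and the anisotropy $\Lambda_y/\Lambda_x\simeq b/\delta$ may be easier to
test in simulations.

Several questions remain open. Our argument gives no rate of convergence at
strong coupling, and Eq.~(\ref{thr}) does not fix the amplitude at threshold. We
have not treated polar or compressible films. Finally, nonlinear terms in the
equation for the director, including its own advection, could change $\Gamma$ and
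$S$ at the largest scales. Our results give the reference behaviour against which
such effects can be identified.

\appendix

\section{The generator}
\label{appA}

By It\^o's formula, the generator of the field seen from the particle has four
parts. The dynamics of $p$ gives $-H$, and the noise $P{\bf f}$ gives
$D_T\nabla^2$. The drift gives $[a^\dagger(u)+a(u)]\cdot\nabla$, with
$u=i\bq^\perp(\Delta\mu\,\xi-\kappa\nu q^2)\sqrt S$. Using
$\Gamma=\kappa q^2M-\Delta\mu\,\nu\xi q^2/D$, one finds $u=\bm\alpha+\bm\beta$.

The fourth part arises because ${\bf f}$ drives both $p$ and ${\bf X}$. By
Eq.~(\ref{four}), the cross variation of ${\bf X}$ with a linear functional $F$,
per unit time, is
\beq
\int_\bq\frac{-2iT\nu\,\bq^\perp}{\sqrt S}\,F(\bq)=-2(\bm\beta,F).
\eeq
This contributes $-2a(\bm\beta)\cdot\nabla$. The sum of the four parts is
Eq.~(\ref{L}).

To check (P3), write $a(u)=\int_\bq\bar u\,a_\bq$, so that
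$(F,HF)=\int_\bq\Gamma\|a_\bq F\|^2$. We have
$q^2\beta^2/\Gamma=T\nu^2q^2/M\le\rho^2DT$, with
$\rho^2=\max_{q\le1}[1-1/(\gamma M)]<1$. The Cauchy--Schwarz inequality gives
\beq
\Big|\sum_j(a(\beta_j)F,G_j)\Big|^2
\le(F,HF)\,\rho^2DT\int_\bq\frac{\|\bq^\perp\cdot G\|^2}{q^2}
\le\rho^2(F,HF)\,D_T\|G\|^2,
\eeq
which implies (P3).

Lastly, we verify that the Lax--Milgram inverse of $z-\cL_\bk$ is the resolvent
of the process. The two operators agree on functionals of bounded degree, so it
suffices to show that $z-\cL_\bk$ maps these onto a dense set. Let $G$ be
orthogonal to this set, and let $G_N$ be its component of degree $N$. The
relation $(G,(z-\cL_\bk)G_{\le N})=0$ and coercivity give
\beq
\|G_{\le N}\|_+^2\lesssim|(G_{N+1},a^\dagger(u_+)\cdot(\nabla+i\bk)G_N)|
\lesssim\sqrt{N+1}\,\|G_{N+1}\|\,\|G_{\le N}\|_+ ,
\eeq
where the norm includes $z$. Since $\sum_N\|G_N\|^2<\infty$, we have
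$\liminf N\|G_N\|^2=0$. Hence $G=0$.

\section{Bounds at the bend threshold}
\label{appB}

We use a test function linear in $p$, in the manner of Ref.~\cite{tv}. Take
$\bk=0$ and the norms of Sec.~\ref{time}. Property (P3) still holds, and so does
Eq.~(\ref{inv}). As in Eq.~(\ref{energy}),
$\sD^{yy}(0,z)\asymp1+\|U^y\|_+^2$.

At threshold $\Gamma\asymp q_y^2+q_x^4$. Hence
$|u_\pm^x|^2\lesssim q_y^2/\Gamma\lesssim1$ and
$\int dq_y|u_\pm^y|^2\lesssim\int dq_y\,q_x^2/\Gamma\lesssim1$. Integration
against $(z+D_Tq^2)^{-1}$ gives
\beq
\|u_\pm^x\|_-^2\lesssim\ln(1/z),\qquad\|u_\pm^y\|_-^2\lesssim z^{-1/2}.
\eeq
With Eqs.~(\ref{inv}) and (\ref{lap}), this proves the upper bound in
Eq.~(\ref{thr}).

Let $F$ be the restriction of $u_+^y$ to $\sqrt z/2<|q_x|<\sqrt z$, $|q_y|<z$.
Then $(F,u_+^y)=\|F\|^2\asymp\sqrt z$, and
$(z-\cL^\dagger)F=(z+\Gamma+D_Tq^2)F+a^\dagger(u_-)\cdot\nabla F$. Since
$q^2\lesssim z$ on the support of $F$,
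\beq
\|(z-\cL^\dagger)F\|_-^2\lesssim
\left(z+z\|u_-^x\|_-^2+z^2\|u_-^y\|_-^2\right)\|F\|^2
\lesssim z\ln(1/z)\|F\|^2 .
\eeq
Now $\|F\|^2=((z-\cL^\dagger)F,U^y)\le\|(z-\cL^\dagger)F\|_-\|U^y\|_+$. Thus
$\|U^y\|_+^2\gtrsim z^{-1/2}/\ln(1/z)$, which proves the lower bound.

\end{document}
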